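# Shallow ReLU$^k$ networks miss the Sobolev rate in $\mathbb L_p$ for $p<2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that networks with one hidden layer of $n$ ReLU$^k$ neurons do not approximate the unit ball of $W^s_p$ in $\mathbb L_p$ at the rate $n^{-s/d}$ when $1\le p<2$ and $d\ge2$. There is $\kappa=\kappa(d,k,p)>0$ such that, for every $s>0$, the error is at least of order $n^{-s/(d+\kappa)}$. No restriction is placed on the weights. Since the rate $n^{-s/d}$ is known for $p\ge2$ and $s\le k+(d+1)/2$, this answers a question of Mao, Siegel and Xu and shows that $p=2$ is the exact threshold. The proof thresholds the needlet coefficients of the network and shows that few sparse coefficient sequences can have a sparse Radon transform.

## 1. Introduction

This paper is concerned with the approximation of a function of $d\ge2$ variables by a combination of $n$ truncated powers $(\langle\theta,x\rangle-t)_+^k$. The cases $k=0$ and $k=1$ are the shallow Heaviside and ReLU networks. The target belongs to a Sobolev space $W^s_p$ and the error is measured in $\mathbb L_p$. Polynomials and wavelets with $n$ terms then give the rate $n^{-s/d}$ for every $1\le p\le\infty$.

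For networks, this rate was obtained for $p=2$ and $s\le k+(d+1)/2$ by DeVore, Oskolkov and Petrushev [4, 18], and for $p=\infty$ by Bach [1] and Yang and Zhou [23]. Mao, Siegel and Xu [15] proved it for all $p\ge2$ by means of the Radon transform. They noted that it also holds for $p<2$ when $d=1$, and left the case $1\le p<2$, $d\ge2$ as an open problem. There were reasons to expect a positive answer. Smooth activation functions achieve $n^{-s/d}$ for every $p$ [16], and the rate for ridge functions with free profiles does not depend on $p$ either [13].

Later work on integrability indices below 2 gives upper bounds [11], embeddings into spaces of ridge integrals [8, 12], and sharp rates on critical Besov classes for Hilbert norms and bounded coefficients [22]. To our knowledge, the only lower bounds available for the question of [15] are $(n\log n)^{-s/d}$, which comes from counting parameters (see [14, 15]), and the saturation order $n^{-(k+1)}$.

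We show that the answer is negative, by a power of $n$, for every $p<2$, every $k$ and every $d\ge2$.

The obstruction cannot be seen by counting parameters. Our test functions consist of about $N$ bumps of width $1/N$, yet they require more than $N^{d+\kappa}$ neurons. A network is the back-projection of a measure with $n$ atoms, whereas the Radon transform of a test function is spread out. Replacing it by atoms leaves a high-frequency residual. An $\mathbb L_p$ norm with $p<2$ tolerates this residual only if it is concentrated in space. A good network would therefore be sparse both in space and in the Radon domain, and we prove that there are too few such objects.

We take our starting point from the work of Kerkyacharian, Le Pennec and Picard [10] on the noisy Radon transform. Their idea is to pass from the basis that diagonalizes the transform to a localized frame compatible with it, in which $\mathbb L_p$ norms become visible, and then to threshold the coefficients. We apply this to the network itself. We also follow their scheme for lower bounds, which combines separated localized functions, the Varshamov–Gilbert theorem and Fano's lemma.

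There is no noise in our problem, so the bound on information must come from elsewhere. We obtain it by combining the sampling argument of Katz and Trevisan [9] for locally decodable codes with the conditioning argument of Montanari [17] and Raghavendra and Tan [19]. These give approximate independence of moments of order at most four. An iterated thresholding converts this into the statement we need.

Section 2 presents the networks and the Radon transform, and Section 3 constructs the needlets and a family of probes. The results are stated in Section 4, and some consequences are drawn in Section 5. Section 6 collects the properties of the needlets and probes. The last two sections contain the proofs of the upper and lower bounds.

## 2. Shallow networks and the Radon transform

### 2.1. Networks and smoothness classes

Fix integers $d\ge2$ and $k\ge0$, and put $\sigma_k(t)=t^k1_{\{t>0\}}$. Let $\Sigma_n$ be the set of functions
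$$
g(x)=P(x)+\sum_{i=1}^n a_i\,\sigma_k(\langle\theta_i,x\rangle-t_i),\qquad a_i,t_i\in\mathbb R,\quad\theta_i\in\mathbb S^{d-1},
$$
where $P$ is a polynomial of degree at most $k$. On a ball, $P$ is a combination of a bounded number of neurons, so including it does not affect the rates.

We denote by $W^s_\pi$ and $B^s_{\pi,r}$ the usual Sobolev and Besov spaces on the unit ball $B^d$, defined by restriction from $\mathbb R^d$. Recall that $B^s_{\pi,1}\subset W^s_\pi\subset B^s_{\pi,\infty}$. For one of these spaces $X$, set
$$
e_n(f)_p=\inf_{g\in\Sigma_n}\|f-g\|_{\mathbb L_p(B^d)},\qquad E_n(X)_p=\sup_{\|f\|_X\le1}e_n(f)_p .
$$

### 2.2. Radon transform

Write $x=(x',y)\in\mathbb R^{d-1}\times\mathbb R$. To $z=(\alpha,b)\in\mathbb R^{d-1}\times\mathbb R$ we associate the hyperplane $H_z=\{y=\langle\alpha,x'\rangle+b\}$. In these coordinates the Radon transform is
$$
\mathcal RU(z)=\int U(x',\langle\alpha,x'\rangle+b)\,dx' .
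$$

For $H=\{\langle\theta,x\rangle=t\}$ with $|\theta|=1$, write $\sigma_H=\sigma_k(\langle\theta,\cdot\rangle-t)$. Reversing the orientation changes $\sigma_H$ only by a sign and a polynomial of degree $k$. If $U$ is a Schwartz function, integration by parts gives
$$
|\langle\sigma_H,\partial_y^{k+1}U\rangle|=
\begin{cases}k!\,|\theta_d|^k\,|\mathcal RU(z)|,&H=H_z,\\ 0,&\theta_d=0.\end{cases}\tag{1}
$$
Thus a network does not see $\partial_y^{k+1}U$ if $\mathcal RU$ vanishes at its hyperplanes.

## 3. Construction of needlets and probes

For the lower bound it is convenient to replace $B^d$, after a dilation, by $\Omega=B(0,4d+2)$. We also put $\Omega_0=B(0,4d)$.

Let $D\ge1$ be an integer, to be fixed in Section 8, and let $J$ be an integer tending to infinity. Set
$$
N=J^D,\qquad F=NJ^2 .
$$
The constants $c,C>0$ may depend on $D$ but never on $J$, and all statements are for $J$ large. A quantity is *negligible* if it is $O(J^{-\ell})$ for every $\ell$, uniformly in the other variables. Negligible quantities remain so after multiplication by a power of $N$.

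### 3.1. Needlets

On $\mathbb R^d$ the Fourier transform plays the part of the singular value decomposition, and a lattice provides the cubature. The needlet construction then reduces to that of Frazier and Jawerth [6].

Let $\Lambda$ be a real even Schwartz function with $\widehat\Lambda=1$ on $\{|\zeta|\le1\}$ and $\widehat\Lambda=0$ outside $\{|\zeta|\le2\}$. Put $\Lambda_F=F^d\Lambda(F\,\cdot)$. The father needlets are the functions $\Lambda(F\cdot-\xi)$, $\xi\in\mathbb Z^d$, and the coefficients of $h$ are
$$
c_\xi(h)=(\Lambda_F*h)(\xi/F).
$$

By Poisson's formula, the operator $SU=\sum_\xi U(\xi/F)\Lambda(F\cdot-\xi)$ reproduces Schwartz functions with spectrum in $\{|\zeta|\le F\}$. Since $\sup_x\sum_\xi|\Lambda(Fx-\xi)|\le C$, the operator $S$ is bounded for the uniform norm. For $1\le p\le2$, Hölder's inequality gives
$$
\sum_\xi|c_\xi(h)|^p\le CF^d\|h\|_p^p,\qquad
\Big\|\sum_\xi u_\xi\Lambda_F(\cdot-\xi/F)\Big\|_p^p\le CF^{d(p-1)}\sum_\xi|u_\xi|^p.\tag{2}
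$$

### 3.2. Probes

We now construct a function that has a fixed low-frequency part and a very thinly supported Radon transform. Fix three nonzero real even functions:

- $w\in C_c^\infty(\mathbb R^{d-1})$, supported in $\{1\le|v|\le2\}$;
- a Schwartz function $\rho$ on $\mathbb R$, with $\widehat\rho$ supported in $\{1\le|\eta|\le2\}$;
- $\vartheta\in C_c^\infty(-1,1)$, equal to 1 near 0 and with integral 1.

Multiply $\rho$ by a periodic comb:
$$
u_J(b)=\rho(b)\,2\pi J\sum_{j\in\mathbb Z}\vartheta\big(J(10b-2\pi j)\big),\qquad
\widehat u_J(\eta)=\sum_{l\in\mathbb Z}\widehat\vartheta(l/J)\,\widehat\rho(\eta-10l).
$$
Define the real function
$$
\Theta(x',y)=\frac1{2\pi}\int\widehat u_J(\eta)\,|\eta|^{d-1}w(\eta x')\,e^{i\eta y}\,d\eta .
$$
The change of variable $v=\eta x'$ shows that
$$
\mathcal R\Theta(\alpha,b)=\widehat w(\alpha)\,u_J(b).\tag{3}
$$

The term $l=0$ contributes a nonzero Schwartz function $\Theta_0$, independent of $J$ and supported in $\{1/2\le|x'|\le2\}$. In the other terms $|\eta|\ge8$, so they are supported in $\{|x'|\le1/4\}$. Integrating by parts in $\eta$ and summing over $l$, we get, for all multi-indices $\mathbf m$ and all $\ell$,
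$$
|\partial^{\mathbf m}\Theta(x',y)|\le C_{\mathbf m,\ell}\,J^{d+|\mathbf m|}(1+|y|)^{-\ell}.\tag{4}
$$

Put
$$
\phi=\partial_y^{k+1}\big(\vartheta(y/J)\Theta\big),\qquad\phi^0=\partial_y^{k+1}\Theta_0 .
$$
By (4), the differences $\phi-\partial_y^{k+1}\Theta$ and $\phi1_{\{|x'|\ge1/2\}}-\phi^0$ are negligible, even after multiplication by any power of $1+|y|$.

For a function $U$ and $z=(\alpha,b)$, write
$$
U_z(x',y)=U\big(x',N(y-\langle\alpha,x'\rangle-b)\big).
$$
The *probes* are the functions $\phi_z$ with $z\in\mathcal Z=[-1,1]^d$. They are supported in $\Omega_0$ and are orthogonal to polynomials of degree at most $k$. We write $\mathbb P_z$ and $\mathbb E_z$ for probability and expectation when $z$ is uniform on $\mathcal Z$. Finally, put
$$
a_\xi(z)=\phi_z(\xi/F),\qquad\mathcal X=\mathbb Z^d\cap F\Omega_0,\qquad\mathcal X^0=\{\xi\in\mathcal X:|\xi'|\ge F/2\}.
$$

## 4. Rates of approximation

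Our main result is the following lower bound.

**Theorem 1.** *Let $d\ge2$, $k\ge0$ and $1\le p<2$. There is $\kappa=\kappa(d,k,p)>0$ with the following property. For $1\le\pi\le\infty$, $0<r\le\infty$ and $s>d(1/\pi-1/p)_+$, there is $c>0$ such that, for all $n\ge1$,*
$$
E_n(B^s_{\pi,r})_p\ \ge\ c\,n^{-\frac{s-(d-1)(1/\pi-1/p)}{d+\kappa}} .
$$
*In particular, for every $s>0$,*
$$
E_n(W^s_p)_p\ \ge\ c\,n^{-s/(d+\kappa)} .
$$

For $p\ge2$ and integer $s\le k+(d+1)/2$, the bound $E_n(W^s_p)_p\le Cn^{-s/d}$ is Corollary 2 of [15]. We therefore obtain a complete answer to the question raised there.

**Corollary 1.** *Let $d\ge2$, $1\le p\le\infty$, and let $s$ be an integer with $1\le s\le k+(d+1)/2$. Then $E_n(W^s_p)_p=O(n^{-s/d})$ if and only if $p\ge2$. For $p<2$, the bound also fails with any additional logarithmic factor.*

The next statement limits the size of the loss. It is a routine consequence of the results of [15, 20], and closely related embeddings are in [8, 12]. We include it for comparison.

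**Proposition 1.** *Let $1\le p\le2$ and $0<s<k+1+(d-1)/p$. Then*
$$
E_n(B^s_{p,\infty})_p\le C\,n^{-s/(d+\kappa^*)},\qquad\kappa^*=\frac{d(d-1)}{k+(d+1)/2}\Big(\frac1p-\frac12\Big).
$$

**Remark 1.** For $p<2$, networks thus behave as if the dimension lay between $d+\kappa$ and $d+\kappa^*$. We do not determine the exact exponent. The proof gives $\kappa\ge\exp(-C_d(k+1)/(2-p))$, which is probably far from optimal. Proposition 1 shows that $\kappa$ must tend to zero as $p\to2$ or $k\to\infty$.

**Remark 2.** The failure is not confined to $\pi=p$. Theorem 1 excludes the rate $n^{-s/d}$ whenever $(d-1)(1/p-1/\pi)<s\kappa/d$. This includes all $\pi\le p$, and also some $\pi>p$.

## 5. Applications

**Functions of bounded variation.** Since $W^1_1\subset BV$, the $\mathbb L_1$ error of shallow networks on the unit ball of $BV(B^d)$ is at least $cn^{-1/(d+\kappa)}$. Piecewise constant functions on a uniform grid with $n$ cells achieve $n^{-1/d}$, and are therefore polynomially better.

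**Choice of the activation function.** By [16], shallow networks with the logistic activation achieve $n^{-s/d}$ on $W^s_p$ for integer $s$ and all $p$. Theorem 1 separates them from ReLU$^k$ networks of every order $k$, already for $s=1$.

**Individual functions.** The slow rate does not require the target to change with $n$.

**Corollary 2.** *Let $1\le p<2$ and $s/(d+\kappa)<\gamma$. Then $\sup_n n^\gamma e_n(f)_p=\infty$ for all $f$ in a residual subset of $W^s_p$.*

*Proof.* The sets $\{f:\sup_nn^\gamma e_n(f)_p\le M\}$ are closed. Suppose that one of them contains a ball. Since $\Sigma_n-\Sigma_n\subset\Sigma_{2n}$, we get $E_{2n}(W^s_p)_p\le Cn^{-\gamma}$, contrary to Theorem 1. Baire's theorem concludes the proof. $\square$

## 6. Needlet and probe properties

### 6.1. Key inequalities

Say that $z=(\alpha,b)$ is *incident* to $\xi$, written $z\sim\xi$, if
$$
|\xi_d/F-\langle\alpha,\xi'\rangle/F-b|\le J/N .
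$$
We have $a_\xi(z)=0$ unless $z\sim\xi$. We also have $a_\xi=0$ when $F/4<|\xi'|<F/2$.

**Lemma 1.** *Put $C_0=4d+2k+1$. For $z\in\mathcal Z$ and $\xi\in\mathcal X$ we have $|a_\xi(z)|\le J^{C_0}$. Moreover, the following hold.*

*(a) For $\xi\ne\tilde\xi$,*
$$
\mathbb P_z(z\sim\xi)\le\frac JN,\qquad\mathbb P_z(z\sim\xi,\ z\sim\tilde\xi)\le\frac{CJ^4}{N|\xi-\tilde\xi|}.
$$

*(b) If $\|h\|_1\le1$, then, up to negligible errors,*
$$
\sum_{\xi\in\mathcal X}c_\xi(h)a_\xi(z)=F^d\langle h,\phi_z\rangle,\qquad
\sum_{\xi\in\mathcal X^0}c_\xi(h)a_\xi(z)=F^d\langle h,\phi^0_z\rangle .
$$

*(c) For $u\in\mathbb R^{\mathcal X}$,*
$$
\mathbb E_z\Big|\sum_\xi u_\xi a_\xi(z)\Big|^2\le J^{C_0}N^{-1}\sum_\xi u_\xi^2 .
$$

*(d) For $1\le p\le2$,*
$$
\big(\mathbb E_z|\langle h,\phi^0_z\rangle|^p\big)^{1/p}\le CN^{-d+(d-1)/p}\|h\|_p .
$$

*Proof.* By (4),
$$
\|\partial^{\mathbf m}\phi_z\|_\infty\le C_{\mathbf m}J^{d+k+1}(NJ)^{|\mathbf m|}.\tag{5}
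$$
This gives the bound on $a_\xi$.

(a) For fixed $\alpha$, incidence confines $b$ to an interval of length $2J/N$. This proves the first inequality. Put $\delta=(\xi-\tilde\xi)/F$. Double incidence also forces $|\delta_d-\langle\alpha,\delta'\rangle|\le2J/N$. We claim that this condition on $\alpha$ has probability at most $CJ/(N|\delta|)=CJ^3/|\xi-\tilde\xi|$. The claim is clear if $|\delta|\le8J/N$ or if $|\delta'|\ge|\delta|/(4\sqrt d)$. In the remaining case the condition cannot hold.

(b) The moments of $\Lambda$ of positive order vanish, and $NJ/F=1/J$. By Taylor's formula and (5), the differences $\phi_z-\Lambda_{F/2}*\phi_z$ and $\phi_z-\Lambda_F*\phi_z$ are uniformly negligible. Since $S$ reproduces $\Lambda_{F/2}*\phi_z$, the difference $\phi_z-S\phi_z$ is negligible too. The first sum equals $F^d\langle h,S\phi_z\rangle$, which proves the first identity. For the second, apply the same argument to the smooth function $\phi1_{\{|x'|\ge1/2\}}=\partial_y^{k+1}(\vartheta(y/J)\Theta_0)$.

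(c) Let a tilde denote the Fourier transform in $y$. For a Schwartz function $U$, the Fourier transform of $\langle h,U_z\rangle$ in $b$ is
$$
N^{-1}\int\tilde h(x',\eta)\,\tilde U(x',-\eta/N)\,e^{i\eta\langle\alpha,x'\rangle}dx'.
$$
Plancherel's theorem in $b$ and then in $\alpha$ gives
$$
\int_{\mathbb R^d}|\langle h,U_z\rangle|^2dz=\frac{(2\pi)^{d-2}}{N^2}\iint|\tilde h(x',\eta)|^2\,|\tilde U(x',-\eta/N)|^2\,|\eta|^{1-d}\,dx'\,d\eta .
$$
If $\tilde U$ vanishes for $|\eta|<1$, it follows that
$$
\mathbb E_z|\langle h,U_z\rangle|^2\le CN^{-d-1}\|\tilde U\|_\infty^2\|h\|_2^2.\tag{6}
$$

Take $U=\partial_y^{k+1}\Theta$, for which $\|\tilde U\|_\infty\le CJ^{d+k}$, and $h=\sum u_\xi\Lambda_F(\cdot-\xi/F)$. Then $\sum u_\xi a_\xi(z)$ differs from $\langle h,U_z\rangle$ by a negligible multiple of $\|u\|_1\le CF^{d/2}\|u\|_2$. By (2) and (6), its mean square is at most $CJ^{4d+2k}N^{-1}\|u\|_2^2$.

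(d) For $p=2$ this is (6) with $U=\phi^0$. For $p=1$ it follows from $\sup_x\mathbb E_z|\phi_z^0(x)|\le C/N$. The other cases follow by interpolation. $\square$

### 6.2. Unrestricted weights

A probe is only approximately orthogonal to a neuron, and the weights $a_i$ may be arbitrarily large. The next lemma shows that approximate orthogonality suffices. The distance between hyperplanes is the distance between their parameters $\pm(\theta,t)$.

**Lemma 2.** *There is $A=A(d,k)$ with the following property. Let $g\in\Sigma_n$ have hyperplanes $H_1,\dots,H_n$, and let $0<\delta\le1$. Let $\varphi\in C_c^\infty(\Omega_0)$ be orthogonal to polynomials of degree at most $k$. Then*
$$
|\langle g,\varphi\rangle|\le Cn^A\|g\|_{\mathbb L_1(\Omega)}\Big(\delta\|\varphi\|_{C^A}+\delta^{-A}\sup_H|\langle\sigma_H,\varphi\rangle|\Big),
$$
*where $H$ ranges over the hyperplanes that meet $\Omega_0$ and lie within distance $\delta$ of some $H_i$.*

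*Proof.* Assume that $\|g\|_{\mathbb L_1(\Omega)}\le1$.

*Step 1: exponential sums.* We use an elementary inequality of Turán type. If $Q(l)=\sum_{i\le n}c_i\lambda_i^l$ with $\lambda_i\neq0$, then
$$
|Q(0)|\le\sum_{1\le|l|\le2n}|Q(l)|.\tag{7}
$$
Indeed, for fixed $\lambda_i$, these sequences restricted to $\{0,\dots,2n\}$ form a space of dimension at most $n$. The orthogonal projector onto this space has a diagonal entry at most $1/2$, say at $l_0$. So every such sequence satisfies $|Q(l_0)|^2\le\sum_{0\le l\le2n,\,l\ne l_0}|Q(l)|^2$. Apply this to $Q(\cdot-l_0)$.

*Step 2: localization.* Every hyperplane meeting $\overline{\Omega_0}$ strictly separates two closed balls in $\Omega$ of radius $1/4$ whose centers are at distance 2. Strict separation is an open condition. By compactness, there is a finite smooth partition of unity on these hyperplanes in which each member $\chi$ is compactly supported among the hyperplanes separating one such pair of balls. Neurons whose hyperplanes miss $\Omega_0$ are orthogonal to $\varphi$. It is therefore enough to bound $\sum_i\chi(H_i)a_i\langle\sigma_{H_i},\varphi\rangle$ for one $\chi$.

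By comparing volumes, we find points $x^\pm$ within $1/8$ of the two centers and at distance at least $2\varepsilon$ from every $H_i$, where $\varepsilon=c/n\le1/16$. Choose orthonormal coordinates in which $x^\pm=(0,\pm h)$. Each $H_i$ either separates the open balls $B(x^\pm,2\varepsilon)$ or misses their convex hull.

Let $I$ index the hyperplanes of the first kind. It contains every $i$ with $\chi(H_i)\ne0$. For $i\in I$ write $H_i=H_{z_i}$, where $z_i=(\alpha_i,b_i)$. Up to a polynomial of degree $k$, the $i$th term of $g$ is $c_i\sigma_k(y-\langle\alpha_i,x'\rangle-b_i)/k!$. Put $\nu=\sum_{i\in I}c_i\delta_{z_i}$.

*Step 3: a polynomial bound for $\nu$.* Let $\chi_0(y)$ equal 1 on $[-h,h]$, vanish for $|y|\ge h+\varepsilon$, and satisfy $|\chi_0^{(j)}|\le C_jn^j$. For $|x'|\le\varepsilon$,
$$
\widehat\nu(\eta x',\eta)=(-1)^{k+1}\int g(x',y)\,\partial_y^{k+1}\big(\chi_0(y)e^{-i\eta y}\big)\,dy .
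$$
Hence $\int_{|x'|\le\varepsilon}|\widehat\nu(\eta x',\eta)|\,dx'\le C(n+|\eta|)^{k+1}$.

Let $T\ge1$ and $T'=3T/\varepsilon$. The balls $\{|\zeta|\le T\}+lT'e_d$, $1\le|l|\le2n$, are disjoint and lie in the cone $\{(\zeta',\eta):|\zeta'|\le\varepsilon|\eta|,\ |\eta|\le3nT'\}$. Apply (7) to $Q(l)=\widehat\nu(\zeta+lT'e_d)$ and integrate:
$$
\int_{|\zeta|\le T}|\widehat\nu(\zeta)|\,d\zeta\le C(nT')^{d+k+1}\le C(n^2T)^{d+k+1}.
$$
With $\ell=d+k+2$, a dyadic summation shows that, for $U$ supported in a fixed compact set,
$$
|\langle\nu,U\rangle|\le Cn^{2\ell}\|U\|_{C^\ell}.\tag{8}
$$

*Step 4: conclusion.* In the chart $z$, the function $\chi$ has bounded support and bounded derivatives, uniformly in the choice of $x^\pm$. The sum to be estimated is $\langle\nu,\chi\Phi\rangle$, where
$$
\Phi(z)=\frac1{k!}\int\sigma_k(y)\,\varphi(x',y+\langle\alpha,x'\rangle+b)\,dx'\,dy .
$$
Let $\Phi_\delta$ be a mollification of $\Phi$ at scale $c\delta$. Then $\|\chi(\Phi-\Phi_\delta)\|_{C^\ell}\le C\delta\|\varphi\|_{C^{\ell+1}}$.

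The number $\langle\nu,\chi\Phi_\delta\rangle$ is unchanged if, before mollifying, we set $\Phi$ equal to zero outside the $c\delta$-neighborhoods of the points $z_i\in\operatorname{supp}\chi$. After this change, $\|\chi\Phi_\delta\|_{C^\ell}\le C\delta^{-\ell}\sup_H|\langle\sigma_H,\varphi\rangle|$. Apply (8) to both terms. $\square$

### 6.3. Most probes do not see a given network

**Lemma 3.** *If $n\le N^dJ^{1/4}$, $g\in\Sigma_n$ and $\|g\|_{\mathbb L_1(\Omega)}\le1$, then*
$$
\mathbb P_z\Big(\Big|\sum_{\xi\in\mathcal X}c_\xi(g1_\Omega)a_\xi(z)\Big|>\frac14\Big)\le CJ^{-1/4}.
$$

*Proof.* Let $\mathcal E$ be the set of $(\alpha,b)\in[-J^{1/(2d)},J^{1/(2d)}]^d$ with $\operatorname{dist}(10b,2\pi\mathbb Z)\le1/J$. Its $1/J$-neighborhood $\mathcal E'$ has measure at most $CJ^{-1/2}$. By (3), $\mathcal R\Theta$ is negligible outside $\mathcal E$.

We have $\mathcal R(\Theta_z)(\tilde z)=\mathcal R\Theta(N(\tilde z-z))$. So, by (1), for $H$ meeting $\Omega_0$, the quantity $\langle\sigma_H,\phi_z\rangle$ is negligible unless $H=H_{\tilde z}$ with $N(\tilde z-z)\in\mathcal E$.

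Discard the $z$ for which $N(z_i-z)\in\mathcal E'$ for some non-vertical hyperplane $H_i=H_{z_i}$ of $g$. They have probability at most $CnN^{-d}J^{-1/2}\le CJ^{-1/4}$. For the other $z$, the supremum in Lemma 2 with $\varphi=\phi_z$ is negligible as soon as $\delta\le c/(NJ)$.

Take for $\delta$ a sufficiently large fixed negative power of $N$. Lemma 2 and (5) give $F^d|\langle g,\phi_z\rangle|\le1/8$. Lemma 1(b) completes the proof. $\square$

## 7. Proof of the upper bound

We prove Proposition 1. Put $s_p=k+1+(d-1)/p$. We use the following theorem of Siegel and Xu [20]. If $f=\int\sigma_k(\langle\theta,\cdot\rangle-t)\,d\mu$ on $B^d$, where $\mu$ is a finite signed measure on $\mathbb S^{d-1}\times[-1,1]$, then
$$
e_n(f)_2\le C\|\mu\|\,n^{-s_2/d}.
$$

Extend $f$ with compact support, and write its Littlewood–Paley decomposition $f=\sum_{j\ge0}f_j$, with $\|f_j\|_p\le C2^{-js}$. Let $\mathsf R$ be the Radon transform in the variables $(\theta,t)$. The inversion formula reads
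$$
f_j(x)=\int_{\mathbb S^{d-1}} G_j(\theta,\langle\theta,x\rangle)\,d\theta,\qquad G_j=c_d|\partial_t|^{d-1}\mathsf Rf_j .
$$
By Taylor's formula on $[-1,1]$, the function $f_j$ is, up to a polynomial of degree $k$, an integral of neurons with $\|\mu_j\|\le C\|\partial_t^{k+1}G_j\|_p$.

For $j\ge1$, consider the operator $\partial_t^{k+1}|\partial_t|^{d-1}\mathsf R$ composed with a smooth radial cut-off to frequencies of order $2^j$. Its norm on $\mathbb L_1$ is at most $C2^{js_1}$, by Fubini's theorem and Young's inequality. Its norm on $\mathbb L_2$ is at most $C2^{js_2}$, by the Fourier slice theorem. Interpolation gives $\|\mu_j\|\le C2^{j(s_p-s)}$. For $j=0$, use the $\mathbb L_2$ estimate and $\|f_0\|_2\le C\|f_0\|_p$.

Truncating at level $j_0$, we obtain
$$
e_n(f)_p\le C\big(2^{j_0(s_p-s)}n^{-s_2/d}+2^{-j_0s}\big).
$$
Choose $2^{j_0s_p}\asymp n^{s_2/d}$, and note that $ds_p/s_2=d+\kappa^*$. $\square$

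## 8. Proof of the lower bound

We write $\operatorname{Ent}$ for Shannon entropy and $I$ for mutual information, with natural logarithms. Three classical facts will be used; see [3, 21].

* *Varshamov–Gilbert.* For $m\ge8$ there is $\mathcal C\subset\{0,1\}^m$ with $|\mathcal C|\ge2^{m/8}$ whose distinct elements differ in at least $m/8$ coordinates.
* *Fano.* If $\omega$ is uniform on $\mathcal C$, and $\omega,\omega'$ are conditionally independent given $W$, then $\mathbb P(\omega'=\omega)\le(I(\omega;W)+\log2)/\log|\mathcal C|$.
* *Hellinger and Kullback.* For two probability mass functions, $\sum(\sqrt{P_1}-\sqrt{P_2})^2\le\mathrm{KL}(P_1,P_2)$.

If a sum of independent symmetric variables is usually small, then so are its partial sums. Section 8.1 proves a version of this principle that needs only weak covariance bounds. Section 8.2 obtains these bounds for sparse sequences, and Section 8.3 applies the result to networks.

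### 8.1. Iterated thresholding

**Lemma 4.** *For real numbers $x_i$ and $\tau>0$, put $U=\sum x_i$ and*
$$
G=\Big(\sum_{i\ne j}x_ix_j\Big)^2+\sum_{i\ne j}x_i^2x_j^2+\sum_ix_i^2(U-x_i)^2 .
$$
*Then*
$$
\Big(\sum_ix_i1_{\{|x_i|\le\tau\}}\Big)^2\le2\tau^2+4G/\tau^2 .
$$
*Moreover, if $|U|\le\tau/2$ and $\max|x_i|>\tau$, then $G\ge\tau^4/4$.*

*Proof.* The last assertion follows from the third term of $G$. For the first, let $x_1$ have the largest modulus.

If $|x_1|\le\tau$, then $V=\sum x_i^2$ satisfies $V^2\le\tau^2V+G$, so $V\le\tau^2+\sqrt G$. Hence $U^2\le\tau^2+2\sqrt G\le2\tau^2+G/\tau^2$.

If $|x_1|>\tau$, then $|U-x_1|\le\sqrt G/\tau$. Also, $V'=\sum_{i\ge2}x_i^2$ satisfies
$$
V'^2\le x_1^2V'+\sum_{i\ne j,\ i,j\ge2}x_i^2x_j^2\le G .
$$
The discarded terms other than $x_1$ therefore have total modulus at most $V'/\tau\le\sqrt G/\tau$. So the thresholded sum has modulus at most $2\sqrt G/\tau$. $\square$

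Let $Y=(Y_\xi)$ be a bounded random vector with a finite index set. Let $\mathcal D_0,\dots,\mathcal D_{2L+1}$ be increasingly coarse partitions of this set. We call their elements cubes, and the cube of $\mathcal D_{j+1}$ containing $Q\in\mathcal D_j$ its parent. Fix $0<\beta\le1/16$ and put
$$
s_h=\beta^{-(L-h)/4},\qquad\tau_h=\beta^{-1/4}s_h .
$$

We define $X_Q^j$, for $Q\in\mathcal D_j$, recursively. First, $X_Q^0=\sum_{\xi\in Q}Y_\xi$. For $j\ge1$, let $x_Q$ be the sum of the $X^{j-1}_{Q'}$ over the children $Q'$ of $Q$, and set
$$
X^j_Q=\begin{cases}x_Q,&j\text{ odd},\\ x_Q1_{\{|x_Q|\le\tau_h\}},&j=2h+2.\end{cases}
$$
Each $X^j_Q$ is an odd function of $(Y_\xi)_{\xi\in Q}$, and
$$
|X_Q^j|\le\sum_{\xi\in Q}|Y_\xi|.\tag{9}
$$

A tuple $(Q,Q_1,\dots,Q_l)$ of cubes of $\mathcal D_j$ is *admissible* if no $Q_i$ has the same parent as $Q$. The $Q_i$ may coincide with one another. For $0\le j\le2L$, define
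$$
\mathfrak D_j=\sum_{(e,l)\in\{(1,1),(1,3),(2,1)\}}\ \sum_{\text{admissible}}\Big|\operatorname{Cov}\Big((X_Q^j)^e,\prod_{i=1}^l(X^j_{Q_i})^e\Big)\Big|.\tag{10}
$$

**Lemma 5.** *Suppose that $Y$ and $-Y$ have the same law, and that*
$$
\sum_\xi|Y_\xi|\le\beta^{-L/4},\qquad\mathbb P\Big(\Big|\sum_\xi Y_\xi\Big|>1\Big)\le\beta,\qquad\max_j\mathfrak D_j\le1 .
$$
*Then, for every fixed union $\mathcal A$ of cubes of $\mathcal D_{2L+1}$,*
$$
\mathbb P\Big(\Big|\sum_{\xi\in\mathcal A}Y_\xi\Big|>\beta^{-1/2}\Big)\le C_L\beta .
$$

*Proof.* All the $X_Q^j$ are centered. Put $U_h=\sum_QX_Q^{2h}$. Let $E_h$ be the event that $|\sum Y_\xi|\le1$ and that no threshold is exceeded at levels up to $2h$. On $E_h$ we have $X_Q^j=\sum_{\xi\in Q}Y_\xi$ for all $j\le2h+1$. We prove by induction on $0\le h\le L$ that
$$
\mathbb P(E_h^c)\le C_L\beta,\qquad\mathbb EU_h^2\le C_Ls_h^2.\tag{11}
$$
For $h=0$ this is the hypothesis.

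Assume (11) for some $h$, and write $y_P=X_P^{2h+1}$ for $P\in\mathcal D_{2h+1}$. The terms $(1,1)$ of $\mathfrak D_{2h}$ give
$$
\sum_{P\ne P'}|\mathbb Ey_Py_{P'}|\le1,\qquad\text{hence}\qquad\sum_P\mathbb Ey_P^2\le\mathbb EU_h^2+1\le C_Ls_h^2.\tag{12}
$$

If $h<L$, let $G$ be the quantity of Lemma 4 for the numbers $x_Q$, $Q\in\mathcal D_{2h+2}$. Expand $G$ as a sum over ordered quadruples of monomials $y_{P_1}y_{P_2}y_{P_3}y_{P_4}$. The coefficients lie in $\{0,1,2,3\}$. Each monomial with a nonzero coefficient involves two cubes with different parents. There are therefore two kinds of monomials.

* Some $P$ occurs exactly once. Expand these monomials further in the variables $X_Q^{2h}$. After moving the factor coming from $P$ to the front, we get covariances of type $(1,3)$ over admissible tuples. Their total expectation is at most $C\mathfrak D_{2h}\le C$.
* The monomial is $y_P^2y_{P'}^2$, where $P$ and $P'$ have different parents. The total expectation of these is at most $C\big((\sum_P\mathbb Ey_P^2)^2+\mathfrak D_{2h+1}\big)$.

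By (12), $\mathbb EG\le C_Ls_h^4$.

On $E_h\setminus E_{h+1}$ we have $|U_h|\le1\le\tau_h/2$, while some $|x_Q|$ exceeds $\tau_h$. Lemma 4 gives
$$
\mathbb P(E_h\setminus E_{h+1})\le4\,\mathbb EG/\tau_h^4\le C_L\beta .
$$
On $E_{h+1}$ we have $|U_{h+1}|\le1$. Using Lemma 4 on the complement, we obtain
$$
\mathbb EU_{h+1}^2\le1+2\tau_h^2\,\mathbb P(E_{h+1}^c)+4\,\mathbb EG/\tau_h^2\le1+C_L\beta^{1/2}s_h^2\le C_Ls_{h+1}^2 .
$$
This proves (11).

Finally, $s_L=1$, so (12) with $h=L$ yields $\mathbb E(\sum_{P\subset\mathcal A}y_P)^2\le C_L$. On $E_L$ this sum equals $\sum_{\xi\in\mathcal A}Y_\xi$. Chebyshev's inequality completes the proof. $\square$

### 8.2. Sparse sequences with a sparse Radon transform

Given random variables $\omega$ and $W$, a *conditional copy* of $\omega$ is a variable $\omega'$ such that $\omega$ and $\omega'$ are independent and identically distributed given $W$. The variable $z$ is always independent of the others.

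**Proposition 2.** *Let $K\ge1$ be an integer, and put*
$$
M=J^K,\qquad L=160K,\qquad D=4K(40d+1)^{2L+1}.
$$
*For each $J$, let $\omega$ be a random variable with finitely many values, and let $v=v(\omega)\in\mathbb R^{\mathcal X}$. Assume the following, for every value of $\omega$.*

*(i) The coordinates $v_\xi$ belong to a fixed set of at most $M$ numbers, $|\operatorname{supp}v|\le MN$, and $|v_\xi a_\xi(z)|\le M$ for all $\xi$ and $z$.*

*(ii) $\mathbb P_z(|\sum_\xi v_\xi a_\xi(z)|>1/2)\le CJ^{-1/4}$.*

*Then there is a random variable $W$ with $I(\omega;W)=o(N)$ such that, for a conditional copy $\omega'$,*
$$
\mathbb P\Big(\Big|\sum_{\xi\in\mathcal X^0}\big(v_\xi(\omega)-v_\xi(\omega')\big)a_\xi(z)\Big|>J\Big)\longrightarrow0\qquad(J\to\infty).
$$

*Proof.* *Step 1: separated cubes.* Put $R_0=M^4$ and $R_{j+1}=R_j^{40d+1}$. Then $R_{2L+1}=N$. Let $\mathcal D_j$, $0\le j\le2L+1$, be the partition of $\mathcal X$ induced by the grid of cubes of side $R_j$, all grids being translated by a common vector.

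Call $\xi$ *marginal* if, for some $j\le2L$, it lies within distance $R_j^{40d}$ of the complement of its grid cube of side $R_{j+1}$. Under a uniformly random translation this has probability at most $C/R_0$. We can therefore fix the translation so that $\operatorname{supp}v$ contains on average at most $CN/M^3$ marginal points. By Lemma 1(a), $z$ is incident to one of them with probability at most $CJ/M^3\le C/J^2$.

So we may set $v_\xi=0$ at all marginal points. This does not affect the conclusion, and (ii) remains true on average over $\omega$, which is all we shall use. From now on, non-marginal points in different cubes of $\mathcal D_{j+1}$ are at distance at least $R_j^{40d}$.

*Step 2: removing rich hyperplanes.* We use an $\varepsilon$-net, as in [7]. Incidence is determined by the signs of $2|\mathcal X|$ affine functions of $z$. So for fixed $\omega$ there are at most $C|\mathcal X|^d$ different sets $\{\xi\in\operatorname{supp}v:z\sim\xi\}$.

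Select each point of $\operatorname{supp}v$ independently with probability $M^{-3}\log^2J$. With positive probability, the selected set has at most $2NM^{-2}\log^2J$ points and meets each of the above sets that has more than $M^3$ points. Fix such a selection and call it $W_0=W_0(\omega)$. Then
$$
\operatorname{Ent}(W_0)\le CNM^{-2}\log^3J=o(N).
$$

Call $z$ *free* if it is incident to no point of $W_0$. By Lemma 1(a), $z$ is free with probability $1-o(1)$. A free $z$ is incident to at most $M^3$ points of $\operatorname{supp}v$.

*Step 3: choice of $W$.* Let $P_\xi=\mathbb P(v_\xi\ne0)$. We have $\operatorname{Ent}(v_\xi)\le P_\xi\log(eM/P_\xi)$ and $\sum P_\xi\le MN$. Hence
$$
\sum_\xi\operatorname{Ent}(v_\xi)\le MN\log(eM|\mathcal X|)+1\le M^2N.\tag{13}
$$

For $t\ge0$, select each cube of each of $\mathcal D_0,\dots,\mathcal D_{2L}$ independently with probability $1-e^{-t}$. Let $W^t$ consist of $W_0$, the list of selected cubes, and the restrictions of $v$ to these cubes. Write $v_Q$ for the restriction of $v$ to $Q$, and put
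$$
\Psi_j(t)=\sum_{Q\in\mathcal D_j}\operatorname{Ent}(v_Q\mid W^t),\qquad q_j=R_j^{-2d-16}.
$$
The function $\Psi_j$ is nonincreasing and bounded by $M^2N$. Therefore
$$
\int_0^{M^{-3}}\big(\Psi_j(t)-\Psi_j(t+2q_j)\big)\,dt\le2q_jM^2N .
$$
By Markov's inequality, there is $t\le M^{-3}$ such that $\Psi_j(t)-\Psi_j(t+2q_j)\le Cq_jM^5N$ for all $j\le2L$. Take $W=W^t$. Each coordinate is revealed with probability at most $(2L+1)M^{-3}$. By (13),
$$
I(\omega;W)\le\operatorname{Ent}(W_0)+CN/M=o(N).
$$

Let $\omega'$ be a conditional copy, and put $\Delta=v(\omega)-v(\omega')$. Let $\mathcal S\subset\mathcal D_j$ be a new independent sample, containing each cube with probability $q_j$. Put $O=(\mathcal S,(\Delta_Q)_{Q\in\mathcal S})$.

Since $q_j\le1-e^{-2q_j}$, adding $\mathcal S$ to the cubes of $W^t$ gives a family stochastically dominated by that of $W^{t+2q_j}$. By conditional independence of the two copies and the data processing inequality,
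$$
\sum_{Q\in\mathcal D_j}I(\Delta_Q;O\mid W)\le2\big(\Psi_j(t)-\Psi_j(t+2q_j)\big)\le Cq_jM^5N.\tag{14}
$$

*Step 4: the covariances are small.* Put $Y_\xi=\Delta_\xi a_\xi(z)$ and $\beta=J^{-1/8}$. For free $z$, Step 2 applies to both copies and gives
$$
\sum_\xi|Y_\xi|\le2M^4.\tag{15}
$$
Let $\mathfrak D_j(W,z)$ be the quantity (10) for the conditional law of $Y$ given $(W,z)$. We claim that
$$
\mathbb E\big[1_{\{z\text{ free}\}}\mathfrak D_j(W,z)\big]\le C/R_j,\qquad0\le j\le2L.\tag{16}
$$

Fix $j$ and one of the three pairs $(e,l)$. Write $R=R_j$ and $q=q_j$, and write $X_Q(\Delta_Q,z)$ for $X_Q^j$. We work conditionally on $W$ until the last line of this step.

Let $\epsilon=\epsilon(z,Q,Q_1,\dots,Q_l)$ be the sign of the covariance in (10) when $z$ is free and the tuple is admissible, and zero otherwise. For a possible value $u$ of $\Delta_Q$, define
$$
\Pi_Q(u,\Delta)=\mathbb E_z\Big[X_Q(u,z)^e\sum_{Q_1,\dots,Q_l}\epsilon\prod_{i=1}^lX_{Q_i}(\Delta_{Q_i},z)^e\Big].
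$$
If $\bar\Delta$ is an independent copy of $\Delta$, the quantity to be bounded is
$$
\sum_Q\mathbb E\big[\Pi_Q(\Delta_Q,\Delta)-\Pi_Q(\bar\Delta_Q,\Delta)\big].\tag{17}
$$
Note that $\Pi_Q(0,\Delta)=0$, and that $\Delta_Q\ne0$ for at most $2MN\le RN$ cubes.

Group the terms of $\Pi_Q(u,\Delta)$ according to the set $\mathcal T=\{Q_1,\dots,Q_l\}$, so that $\Pi_Q=\sum_{\mathcal T}\gamma_{\mathcal T}$. By (9) and (15), the sum of the absolute values of the terms under $\mathbb E_z$ is at most $(2R)^4$. It vanishes unless $z$ is incident to one of the at most $R^d$ points of $\operatorname{supp}u$. Thus Lemma 1(a) and $J^4\le R$ give
$$
\sum_{\mathcal T}|\gamma_{\mathcal T}|\le B:=16R^{d+5}/N .
$$

A term involving a given cube $Q'$ also requires $z$ to be incident to a point of $\operatorname{supp}\Delta_{Q'}$. By admissibility and Step 1, these points are at distance at least $R^{40d}$ from $\operatorname{supp}u$. The second inequality of Lemma 1(a) therefore gives
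$$
\sum_{\mathcal T\ni Q'}|\gamma_{\mathcal T}|\le CR^4\cdot R^{2d}\cdot\frac{J^4}{NR^{40d}}\le\frac{CR^{5-38d}}N .
$$

We now estimate $\Pi_Q$ from the sample, in the manner of [9]. The variable
$$
\sum_{\mathcal T\subset\mathcal S}q^{-|\mathcal T|}\gamma_{\mathcal T}
$$
is a function of $(u,O)$. For fixed $(u,\Delta)$, its mean over $\mathcal S$ is $\Pi_Q(u,\Delta)$. Its variance is at most
$$
q^{-3}\sum_{\mathcal T\cap\mathcal T'\ne\emptyset}|\gamma_{\mathcal T}||\gamma_{\mathcal T'}|
\le Cq^{-3}B\,\frac{R^{5-38d}}N\le\frac{CR^{58-31d}}{N^2}\le\frac{C}{R^4N^2}.
$$
Let $\widetilde\Pi_Q(u,O)$ be its projection onto $[-B,B]$. The projection does not increase the error. Replacing $\Pi_Q$ by $\widetilde\Pi_Q$ in (17) thus costs at most $CRN/(R^2N)=C/R$.

It remains to compare the expectations of $\widetilde\Pi_Q$ under the law $P_1$ of $(\Delta_Q,O)$ and the law $P_2$ of $(\bar\Delta_Q,O)$. The latter is the product of the marginals of $P_1$. Let $I_Q=\mathrm{KL}(P_1,P_2)$. Write $P_1-P_2=(\sqrt{P_1}-\sqrt{P_2})(\sqrt{P_1}+\sqrt{P_2})$ and recall that $\widetilde\Pi_Q(0,O)=0$. The Cauchy–Schwarz inequality gives
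$$
\big|\mathbb E\widetilde\Pi_Q(\Delta_Q,O)-\mathbb E\widetilde\Pi_Q(\bar\Delta_Q,O)\big|\le2B\sqrt{I_Q\,\mathbb P(\Delta_Q\ne0)} .
$$
Sum over $Q$, average over $W$, and use the Cauchy–Schwarz inequality and (14). The result is at most
$$
CB\sqrt{qM^5N\cdot RN}\le C/R .
$$
This proves (16).

*Step 5: conclusion.* By (ii), $\mathbb P(|\sum Y_\xi|>1)\le CJ^{-1/4}$. Together with (16) and Markov's inequality, this shows that, with probability $1-o(1)$, the pair $(W,z)$ satisfies
$$
z\text{ is free},\qquad\max_j\mathfrak D_j(W,z)\le1,\qquad\mathbb P\Big(\Big|\sum_\xi Y_\xi\Big|>1\ \Big|\ W,z\Big)\le\beta .
$$
The conditional law of $Y$ is symmetric, and $\beta^{-L/4}=M^5\ge2M^4$. By (15), Lemma 5 applies to this law.

Let $\mathcal A$ be the union of the cubes of $\mathcal D_{2L+1}$ that meet $\mathcal X^0$. These cubes have side $N=o(F)$, so $a_\xi=0$ on $\mathcal A\setminus\mathcal X^0$. Since $\beta^{-1/2}\le J$, Lemma 5 gives the proposition. $\square$

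### 8.3. Choice of the test functions

Fix $1\le p<2$. Let
$$
K_1=\Big\lceil\frac{2C_0+1}{2-p}\Big\rceil,\qquad K=C_0+2K_1+1,
$$
and take $D$ as in Proposition 2.

Choose a point $(x_0',y_0)$ with $|x_0'|\le2$ at which $\phi^0\ne0$. There are $c_1>0$ and $0<r_0<1$ such that $\phi^0$ has constant sign and $|\phi^0|\ge c_1$ on $\{|x'-x_0'|\le r_0,\ |y-y_0|\le2r_0\}$. Let $\psi\ge0$ be smooth, with integral 1 and support in $B(0,r_0/\sqrt d)$.

For a large constant $A_0$, put $m=\lfloor N/(4A_0)\rfloor$ and
$$
x_i=(x_0',iA_0/N),\qquad f_\omega=\sum_{i=1}^m\omega_i\,\psi\big(N(\cdot-x_i)\big),\qquad\omega\in\mathcal C,
$$
where $\mathcal C\subset\{0,1\}^m$ is a Varshamov–Gilbert set. The bumps have disjoint supports in $\Omega_0$. Hence $\|\partial^{\mathbf m}f_\omega\|_\pi\le C_{\mathbf m}N^{|\mathbf m|-(d-1)/\pi}$, and by interpolation
$$
\|f_\omega\|_{B^s_{\pi,r}}\le CN^{s-(d-1)/\pi}.\tag{18}
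$$

These functions are distinguished by the low-frequency part of the probes. For $z=(\alpha,b)$, put $\varsigma_i=iA_0-N(\langle\alpha,x_0'\rangle+b)$. Then
$$
\big\langle\psi(N(\cdot-x_i)),\phi_z^0\big\rangle=N^{-d}\int\psi(u)\,\phi^0\big(x_0'+u'/N,\ \varsigma_i+u_d-\langle\alpha,u'\rangle\big)\,du .
$$
The sets $\mathcal Z_i=\{z\in\mathcal Z:|\varsigma_i-y_0|\le r_0\}$ are disjoint. Each has probability at least $c/N$, as one sees by restricting to $|\alpha|\le1/4$.

On $\mathcal Z_i$, the $i$th bump contributes at least $c_1N^{-d}$ in modulus. The others contribute at most $CN^{-d}\sum_{j\ne i}(A_0|i-j|)^{-2}$. We fix $A_0$ so that this is at most $c_1N^{-d}/2$. There is then $c_2>0$ such that, for distinct $\omega,\omega'\in\mathcal C$,
$$
\mathbb P_z\big(|\langle f_\omega-f_{\omega'},\phi^0_z\rangle|\ge c_1N^{-d}/2\big)\ge c_2.\tag{19}
$$

**Proposition 3.** *There is $\varepsilon_0>0$ such that, for $J$ large and $n\le N^dJ^{1/4}$,*
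$$
\max_{\omega\in\mathcal C}\ \inf_{g\in\Sigma_n}\|f_\omega-g\|_{\mathbb L_p(\Omega)}\ge\varepsilon_0N^{-(d-1)/p}.
$$

*Proof.* Suppose that this fails for arbitrarily large $J$. For each $\omega$, choose $g_\omega\in\Sigma_n$ with error less than $\varepsilon_0N^{-(d-1)/p}$. Put $c_\xi(\omega)=c_\xi(g_\omega1_\Omega)$. We have $\|g_\omega\|_{\mathbb L_1(\Omega)}\le1$, and (2) gives
$$
\sum_\xi|c_\xi(\omega)|^p\le CF^dN^{1-d}\le J^{C_0}N.\tag{20}
$$

*Separation.* By Lemma 1(d), the function $z\mapsto\langle f_\omega-g_\omega1_\Omega,\phi_z^0\rangle$ has $\mathbb L_p$ norm at most $C\varepsilon_0N^{-d}$. Choose $\varepsilon_0$ so small that it exceeds $c_1N^{-d}/8$ in modulus with probability at most $c_2/4$. Then (19) and Lemma 1(b) give, for $\omega\ne\omega'$,
$$
\mathbb P_z\Big(\Big|\sum_{\xi\in\mathcal X^0}\big(c_\xi(\omega)-c_\xi(\omega')\big)a_\xi(z)\Big|\ge\frac{c_1}5J^{2d}\Big)\ge\frac{c_2}2.\tag{21}
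$$

*Thresholding.* Let $\lambda=J^{-K_1}$. If $|c_\xi|\le1/\lambda$, let $v_\xi$ be $c_\xi$ rounded toward zero to a multiple of $\lambda$. Otherwise put $v_\xi=0$. By (20), $v$ has at most $J^{C_0}N\lambda^{-p}$ nonzero coordinates. These take at most $2\lambda^{-2}$ values, and $|v_\xi a_\xi|\le J^{C_0}/\lambda$. So hypothesis (i) of Proposition 2 holds.

At most $J^{C_0}N\lambda^p\le NJ^{-2}$ coefficients exceed $1/\lambda$. The probability that $z$ is incident to one of them is at most $1/J$. The sum of the squared errors on the other coefficients is at most
$$
\sum_\xi\min(|c_\xi|,\lambda)^2\le\lambda^{2-p}J^{C_0}N\le J^{-C_0-1}N .
$$
This is where $p<2$ is used. By Lemma 1(c), for $\mathcal Y=\mathcal X$ and for $\mathcal Y=\mathcal X^0$,
$$
\mathbb P_z\Big(\Big|\sum_{\xi\in\mathcal Y}(c_\xi-v_\xi)a_\xi(z)\Big|>\frac14\Big)\le\frac CJ.\tag{22}
$$
Lemma 3 and (22) with $\mathcal Y=\mathcal X$ give hypothesis (ii).

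*Contradiction.* Let $\omega$ be uniform on $\mathcal C$, and take $W$ and $\omega'$ from Proposition 2. Since $\log|\mathcal C|\ge cN$ and $I(\omega;W)=o(N)$, Fano's lemma gives $\mathbb P(\omega'=\omega)\to0$. By (21) and (22),
$$
\mathbb P\Big(\Big|\sum_{\xi\in\mathcal X^0}\big(v_\xi(\omega)-v_\xi(\omega')\big)a_\xi(z)\Big|>J\Big)\ge\frac{c_2}2-o(1).
$$
This contradicts Proposition 2. $\square$

*Proof of Theorem 1.* Put $\kappa=1/(4D)$, so that $N^dJ^{1/4}=N^{d+\kappa}$. Given $n$, take the smallest $J$ that is large enough for Proposition 3 and satisfies $n\le N^{d+\kappa}$. Then $N\asymp n^{1/(d+\kappa)}$.

Normalize $f_\omega$ by means of (18), and dilate $\Omega$ onto $B^d$. The dilation preserves $\Sigma_n$ and changes norms only by constant factors. Proposition 3 gives
$$
E_n(B^s_{\pi,r})_p\ge cN^{-s+(d-1)(1/\pi-1/p)},
$$
which is the first assertion. The second follows from $B^s_{p,1}\subset W^s_p$. $\square$
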